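# Two-color Fractionally Subadditive Network Design via Sums and Differences of Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of buying cheapest integer capacities in a graph so that either of two given sets of terminals can route one unit of flow per terminal to a root. Guruganesh, Iglesias, Ravi and Sanità proved that this problem is NP-hard and has a $\frac32$-approximation algorithm. We derive both results from one short lemma, obtained by adding and subtracting the two flows. The argument also improves the guarantee of their algorithm to $\frac43$, which is tight.

**Keywords:** Robust network design, flow decomposition, approximation algorithms, NP-hardness.

## 1 Introduction

The input to the *single-sink fractionally subadditive network design* problem (f-SAND) consists of an undirected graph $G=(V,E)$, costs $w_e\ge 0$, a root $r$, and $k$ sets of terminals $C_1,\dots,C_k\subseteq V\setminus\{r\}$. These sets are called *colors*, and they may overlap. A capacity vector $x\in\mathbb Z_{\ge0}^E$ is feasible if, for each color separately, it supports a flow carrying one unit from every terminal of that color to $r$. The goal is to minimize $w(x)=\sum_e w_ex_e$. By the max-flow min-cut theorem, this is the program

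$$
\min\Big\{w(x)\;:\; x(\delta(S))\ge \max_i|C_i\cap S|\ \ \forall S\subseteq V\setminus\{r\},\quad x\in\mathbb Z^E_{\ge0}\Big\},\tag{IP}
$$

where $x(\delta(S))$ is the total capacity of the edges leaving $S$.

One color can be handled by shortest paths. Oriolo, Sanità and Zenklusen [5] proved NP-hardness for three colors and asked about two. The main result of Guruganesh, Iglesias, Ravi and Sanità [2] answers this question: the two-color problem is NP-hard, and a matching algorithm approximates it within $\frac32$.

The two halves of that result have separate proofs in [2]. The approximation proof classifies the shared segments of an optimal routing, builds an auxiliary digraph on them, and partitions it into alternating paths. The hardness proof starts from bounded-occurrence SAT and brings an optimal solution into a normal form by a long case analysis of reroutings.

### 1.1 Our results

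1. We show that the matching algorithm of [2] is a $\frac43$-approximation (Theorem 2.2). The proof combines a decomposition of feasible solutions (Lemma 2.1) with the fact that any two sides of a triangle connect its corners. It needs no auxiliary digraph.

2. We prove NP-hardness for two colors by a reduction from 3-dimensional matching (Theorem 3.1). All costs are 1 or 2. Soundness follows from the same lemma by a parity argument, with no rerouting and no cases.

3. As a by-product, $\frac43$ is the exact worst-case ratio of the algorithm and the exact integrality gap of (IP) for $k=2$ (Appendix A). The two theorems do not depend on this appendix.

We do not address the latency variant studied in [2], or the conjecture made there for arbitrary $k$.

### 1.2 Related work

The closest work is [2], which contains the only earlier proofs of these results that we know. The algorithm is taken from there. So is the local piece of our reduction: a node adjacent to one terminal of each color and to one terminal of both colors, with the first two joined to the root at cost 2. We wire these pieces differently and give a new analysis. To our recollection, 3-dimensional matching is also the starting point of the three-color reduction in [5].

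Passing to the sum and difference of two flows is a classical device. It appears in the proofs by Sakarovitch [6] and Seymour [7] of Hu's two-commodity flow theorem [3]. Our contribution is to apply it to f-SAND.

The outside tools needed for the two theorems are flow integrality, flow decomposition, polynomial-time algorithms for shortest paths and bipartite matching [1], and the NP-completeness of 3-dimensional matching [4].

## 2 A 4/3-approximation for two colors

### 2.1 Assumptions and notation

As in [2], we call the colors *green* and *blue* and write $C_G$ and $C_B$. We may assume that $G$ is connected. We may also assume that $|C_G|=|C_B|$, after padding the smaller color with new leaves joined to $r$ at cost zero. The *length* of a path or cycle is the sum of its edge costs, and $d$ denotes shortest-path distance.

Fix an arbitrary orientation of $E$. An integer flow is a vector $\varphi\in\mathbb Z^E$, where a negative entry means flow against the orientation. The *supply* of a node is its net outflow.

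We use flow decomposition [1] in the following form. Every integer flow $\varphi$ splits into a multiset of paths and cycles such that:

- each edge $e$ lies on exactly $|\varphi_e|$ of them;
- each path runs from a node of positive supply to a node of negative supply;
- a node of supply $s$ is an endpoint of exactly $|s|$ paths.

### 2.2 The structure of a feasible solution

**Lemma 2.1.** *For every feasible solution $x$ there are a perfect matching $\mathcal M_0$ between $C_G$ and $C_B$ and a multiset $\mathcal F$ consisting of*

1. ***root paths:*** *one path to $r$ from each green terminal and one from each blue terminal (hence two from a node of both colors),*
2. ***pairing paths:*** *one $g$–$b$ path for each $(g,b)\in\mathcal M_0$, where each node of both colors is matched to itself by a path with no edges, and*
3. *possibly some cycles,*

*such that the number of members of $\mathcal F$ containing any edge $e$ is even and at most $2x_e$. In particular, $\mathcal F$ has total length at most $2w(x)$.*

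**Proof.** Since $x$ is integral, the green and blue terminals can be routed by integer flows $\varphi$ and $\psi$ with $|\varphi_e|,|\psi_e|\le x_e$. Let $\mathcal F$ be a decomposition of $\varphi+\psi$ together with a decomposition of $\varphi-\psi$.

In $\varphi+\psi$, the supply of each node other than $r$ is its number of colors, so this flow gives the root paths. In $\varphi-\psi$, the supply is $+1$ on $C_G\setminus C_B$, $-1$ on $C_B\setminus C_G$, and $0$ elsewhere, including at $r$. So this flow gives the pairing paths, once we add the edgeless ones. The number of members containing $e$ is

$$
|\varphi_e+\psi_e|+|\varphi_e-\psi_e|=2\max\{|\varphi_e|,|\psi_e|\},
$$

which is even and at most $2x_e$. ∎

### 2.3 The algorithm

For $g\in C_G$ and $b\in C_B$, let

$$
c(g,b)=\min_{v\in V}\big(d(g,v)+d(b,v)+d(r,v)\big).
$$

This is the cost of a cheapest Steiner tree on $\{g,b,r\}$. The *matching algorithm* computes a perfect matching $\mathcal M$ between $C_G$ and $C_B$ of minimum $c$-weight. For each $(g,b)\in\mathcal M$, it takes a minimizing node $v$ and adds one unit of capacity along shortest paths from $v$ to each of $g$, $b$ and $r$.

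The algorithm runs in polynomial time and its output costs $c(\mathcal M)$. The output is feasible, because each pair has its own capacity and only one member of the pair sends flow at a time.

**Theorem 2.2.** *The matching algorithm is a $\frac43$-approximation for f-SAND with two colors.*

**Proof.** Averaging over the three choices $v=g,b,r$ gives

$$
c(g,b)\le\tfrac23\big(d(g,r)+d(b,r)+d(g,b)\big).
$$

Apply Lemma 2.1 to any feasible $x$. Each pair $(g,b)\in\mathcal M_0$ has its own $g$–$r$, $b$–$r$ and $g$–$b$ paths in $\mathcal F$. Therefore

$$
c(\mathcal M)\le c(\mathcal M_0)\le\frac23\sum_{(g,b)\in\mathcal M_0}\big(d(g,r)+d(b,r)+d(g,b)\big)\le\frac23\cdot2w(x)=\frac43\,w(x).\qquad∎
$$

## 3 NP-hardness for two colors

**Theorem 3.1.** *f-SAND with two colors is NP-hard, even when every edge costs 1 or 2.*

**Proof.** An instance of 3-dimensional matching consists of disjoint sets $A,B,Z$, each of size $n$, and a set of triples $T\subseteq A\times B\times Z$. It is NP-complete to decide whether $T$ contains $n$ pairwise disjoint triples [4]. We may assume that every element lies in some triple.

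Build a graph on $\{r\}\cup A\cup B\cup Z\cup T$ as follows.

- Join each triple to its three elements by edges of cost 1.
- Join $r$ to each node of $A\cup B$ by an edge of cost 2.

The colors are $C_G=A\cup Z$ and $C_B=B\cup Z$. We show that $n$ disjoint triples exist if and only if some feasible solution costs at most $7n$.

### 3.1 Completeness

Given $n$ disjoint triples, buy one unit on the $3n$ edges at these triples and on the $2n$ edges at $r$. The cost is $3n+4n=7n$.

For each chosen triple $t=(a,b,z)$, route green flow on the paths $(a,r)$ and $(z,t,b,r)$, and blue flow on the paths $(b,r)$ and $(z,t,a,r)$. Every terminal is served and paths of the same color are edge-disjoint, so the solution is feasible.

### 3.2 Soundness

Let $x$ be feasible with $w(x)\le7n$, and take $\mathcal F$ from Lemma 2.1. Its total length is at most $14n$. Apart from the edgeless ones, its paths are as follows, where $t=(a,b,z)$ stands for a triple.

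| Paths | Number | Length at least | Form when equality holds |
|---|---|---|---|
| root paths from $A\cup B$ | $2n$ | 2 | $(a,r)$ or $(b,r)$ |
| root paths from $Z$ | $2n$ | 4 | $(z,t,a,r)$ or $(z,t,b,r)$ |
| pairing paths from $A$ to $B$ | $n$ | 2 | $(a,t,b)$ |

These lower bounds already sum to $14n$. Hence each path has the form shown, and $\mathcal F$ has no cycles. The middle nodes of the pairing paths thus form a set $T'$ of $n$ triples covering each element of $A\cup B$ exactly once.

Let $t=(a,b,z)\in T'$, and recall that every edge lies on an even number of members of $\mathcal F$. The edge $at$ lies on exactly one pairing path, so it also lies on a root path. That path must be $(z,t,a,r)$, so the edge $zt$ is used at least once, and hence at least twice. Only the two root paths from $z$ can use $zt$, so both begin with it.

Thus $z$ determines $t$, and no two triples of $T'$ share an element of $Z$. The $n$ triples of $T'$ are therefore pairwise disjoint. ∎

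**Remark.** Subdividing the edges at $r$ gives hardness for unit costs. Alternatively, as in [2], the colors can be made disjoint by moving the two colors of each $z\in Z$ to two new leaves joined to $z$ at cost zero.

## Appendix A: Obstacles to a ratio below 4/3

Let $I_m$ be the instance consisting of a triangle $r,u,v$ with unit costs, $m$ green leaves attached to $u$, and $m$ blue leaves attached to $v$. The leaf edges cost zero, and we always give them capacity 1.

### A.1 A bad case for the matching algorithm

In $I_2$, one unit on each side of the triangle is feasible and costs 3. Every pair has $c(g,b)=2$, so the algorithm pays 4. Hence Theorem 2.2 is tight.

### A.2 The integrality gap

In $I_1$, the integer optimum is 2, while capacity $\frac12$ on each side of the triangle is fractionally feasible. So the integrality gap of (IP) for two colors is at least $\frac43$.

For the upper bound, take any two-color instance and a rational optimal solution $x$ of its linear relaxation. Choose a positive integer $N$ such that $Nx$ is integral. For each color, replace each terminal by $N$ leaves of that color, attached to it at cost zero. By max-flow min-cut, $Nx$ with unit capacity on the leaf edges is feasible for the new instance.

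Theorem 2.2 gives a perfect matching of the new terminals of $c$-weight at most $\frac43Nw(x)$. Identifying the copies of each terminal turns this matching into an $N$-regular bipartite multigraph between $C_G$ and $C_B$ of the same weight. By Kőnig's theorem, such a multigraph splits into $N$ perfect matchings, and one of them has weight at most $\frac43w(x)$. So the algorithm's output on the original instance costs at most $\frac43w(x)$, and the gap is exactly $\frac43$.
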